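\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}
\newcommand{\Pt}{\ensuremath{\mathsf{P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\NCt}{\ensuremath{\mathsf{NC}^2}}
\newcommand{\RNC}{\ensuremath{\mathsf{RNC}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Shortest $k$-Disjoint Paths via a Single Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the shortest $k$-disjoint path problem, $k$ given pairs of terminals must be joined by vertex-disjoint paths of least total length. Datta, Iyer, Kulkarni and Mukherjee studied undirected planar graphs with all terminals on one face, or with the sources on one face and the sinks on another. They showed that the optimal solutions can be counted in \NCt\ and that one of them can be found in $\Pt\cap\RNC$. The core of their proof is an inclusion-exclusion over the pairings of the terminals.

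We give a short, self-contained proof without that step. We attach a vector in the plane to each terminal, and put all the determinants into one polynomial, in which every pairing is marked by a product of $2\times2$ determinants. A one-line substitution turns the mark of the required pairing into a monomial that occurs in no other mark. The coefficient of this monomial gives the answer.
\end{abstract}

\section{Introduction}

\subsection{The $k$-disjoint path problem}
An instance of the $k$-disjoint path problem ($k$-DPP) is a graph $G$ with $2k$ distinct terminals, grouped into source-sink pairs $(s_i,t_i)$. A solution joins each $s_i$ to $t_i$ by a path, with no vertex on two paths. In the shortest $k$-DPP the total length is to be minimised. There are three tasks:
\begin{enumerate}
\item Counting: find the number of optimal solutions.
\item Decision: find their length, and so compare it with any given bound.
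\item Search: output one of them.
\end{enumerate}

\subsection{Finding disjoint paths: Background}
When $k$ is part of the input, even the existence of a solution is \NP-hard to decide in planar graphs \cite{Lynch}. In directed graphs two pairs suffice for hardness \cite{FHW}. For fixed $k$, existence can be decided in polynomial time in undirected graphs \cite{RS13} and in planar directed graphs \cite{Sch}. The instances with terminals on one or two faces were analysed by Robertson and Seymour \cite{RS6}.

\subsection{Shortest disjoint paths: Related work}
Colin de Verdi\`ere and Schrijver \cite{VS} solved the shortest $k$-DPP with the sources on one face and the sinks on another. On a single face, Kobayashi and Sommer \cite{KS} handled $k\le3$, and Borradaile, Nayyeri and Zafarani \cite{BNZ} handled pairs in series. Datta, Iyer, Kulkarni and Mukherjee \cite{DIKM} settled every order on one face for fixed $k$, and gave counting and parallel algorithms in both settings.

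The difficulty is that a determinant counts path systems for several pairings at once. In \cite{DIKM} the pairings are separated by a triangular system with one equation for each pairing. The later extensions by Kobayashi and Terao \cite{KT} and by Chakraborty and Datta \cite{CD} build on this method. Recently Zhao and Xiao \cite{ZX} gave a polynomial time algorithm for every fixed $k$ in all undirected graphs. It rests on the theory of vital linkages, and their theorem provides neither the count nor a parallel algorithm.

\subsection{Our results and techniques}
We give a new proof of the main theorem of \cite{DIKM}.

\begin{theorem}[Datta, Iyer, Kulkarni and Mukherjee]\label{thm:main}
Let $G$ be an undirected planar graph on $n$ vertices, with positive integer edge lengths bounded by a polynomial in $n$. Suppose that either all $2k$ terminals are on one face and $k=O(\log n)$, or the sources are on one face, the sinks are on another, and $k$ is arbitrary. Then
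\begin{enumerate}
\item the number of optimal solutions is computable in \NCt,
\item their length is computable in \NCt, and
\item an optimal solution can be constructed both in \Pt\ and in \RNC.
\end{enumerate}
\end{theorem}

The statement in \cite{DIKM} leaves the range of $k$ implicit. Their one-face algorithm uses $4^{O(k)}n^{O(1)}$ processors, which gives the range above. We also recover their sequential bound for one-face counting (Remark~\ref{rem:time}). Table~\ref{tab} compares the two proofs.

\begin{table}[ht]
\centering
\begin{tabular}{|l|p{6.6cm}|p{5cm}|}\hline
Step & In \cite{DIKM} & Here\\\hline
Determinants & A graph with subdivided demand edges for each pairing; signs of the shortest cycle covers & Minors of the one matrix $I-A$\\\hline
One face & A compatibility relation on pairings; a potential making it acyclic; the parallel base case; relative signs; inversion of the resulting system & One identity and one substitution, giving an explicit formula\\\hline
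Two faces & An axis, analysed by winding angles & The same axis, analysed by a shift of $\mathbb Z$\\\hline
Search & Edge deletion and isolation & The same\\\hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab}
\end{table}

\subsubsection*{Proof Sketch}
Each pairing $N$ has a polynomial $W_N(x)$ whose lowest term gives the number and the length of its shortest path systems. We want $W_M$ for the input pairing $M$.
\begin{enumerate}
\item \textbf{One Face.} Give terminal $i$ a vector $v_i$. A sum of minors of $I-A$ equals $\sum_N W_N\ang N$, where $\ang N$ is the product of $\det(v_i,v_j)$ over the pairs of $N$. We parametrise the vectors so that every $\ang N$ has nonnegative coefficients and $\ang M$ is a monomial. If this monomial occurred in another $\ang N$, the ratio $\ang N/\ang M$ would be at least $1$ for all positive parameters. But the ratio tends to $0$ when a suitable interval of vectors is squeezed together.
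\item \textbf{Two Faces.} Unroll the annulus between the faces into a strip. Disjoint paths then define a shift of $\mathbb Z$, which a second variable records.
\end{enumerate}

\subsubsection*{Main Technical Contribution}
Our contribution is to replace the Cancellation Lemma of \cite{DIKM}, and the lemmas leading up to it, by a coefficient extraction (Theorem~\ref{thm:one}). No order on pairings is needed and no linear system is solved.

The ingredients have earlier sources. Cycle covers, the axis and the two search procedures are taken from \cite{DIKM}. Lemma~\ref{lem:shift} is a discrete form of the winding number argument of \cite{RS6} used there. The products $\ang N$ are classical \cite{RTW}, and identities like Lemma~\ref{lem:bracket} are familiar for dimers \cite{FLL}. Explicit ways to separate noncrossing pairings are known in terms of Dyck tilings \cite{KW} and of webs \cite{Fraser}. Our substitution is a weighted Stern--Brocot mediant rule. The Monomial Lemma~\ref{lem:mono} is a version of the proper Laurent monomial property of cluster algebras of type $A$ \cite{Cerulli,DT}, which Dupont and Thomas \cite{DT} also use to read off a coefficient. Cao \cite{Cao} proves a general monomial avoidance theorem for positive spaces through Newton polytopes. We prove what we need directly and assume none of this theory.

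\subsection{Organization}
Section~\ref{sec:prelim} lists the standard tools and Section~\ref{sec:det} expands the minors. Sections~\ref{sec:one} and~\ref{sec:two} obtain $W_M$ for one face and for two faces. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:end} closes with some questions.

\section{Preliminaries}\label{sec:prelim}
The graph $G$ is simple, with $m$ edges and edge lengths $w(e)$. A \emph{pairing} is a partition of the terminals into $k$ pairs, and $M$ is always the input pairing. A \emph{routing} of a pairing is a set $R$ of $k$ vertex-disjoint paths joining its pairs. Its total length is $w(R)$. We write $[\mu]f$ for the coefficient of a monomial $\mu$ in $f$.

For each of the one or two given faces, add an \emph{apex} vertex adjacent to the terminals assigned to that face. The resulting graph $G^+$ is planar, and an embedding of it in the sphere can be computed in logarithmic space \cite{AM,DP}. We may assume that $G^+$ is connected: components without an apex are irrelevant, and if two apexes are in different components there is no solution. Remove a small disc around each apex. Now $G$ is drawn in a disc or in an annulus, and each terminal is tied to the boundary by the rest of its apex edge. In topological arguments we prolong the paths of a routing along these edges. They become disjoint curves with ends on the boundary.

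\begin{fact}[\cite{Berk,BCP}]\label{fact:det}
The following are computable in \NCt: the product of a list of integer matrices, and the determinant of a matrix whose entries are integer polynomials in two variables of polynomially bounded degree.
\end{fact}

\begin{fact}[Isolation Lemma \cite{MVV}]\label{fact:iso}
Let $\mathcal F$ be a nonempty family of subsets of an $m$-element set. Give the elements independent uniform weights from $\{1,\dots,2m\}$. With probability at least $1/2$, exactly one member of $\mathcal F$ has least total weight.
\end{fact}

\section{Disjoint paths and minors}\label{sec:det}
Regard each edge as two opposite arcs. Let $A$ be a matrix of arc weights, with zeros at all non-arcs, and put $B=I-A$. For a routing $R$ with directed paths, let $A(R)$ be the product of its arc weights. Let $B_R$ be the principal submatrix of $B$ on the vertices that $R$ avoids. An empty determinant is $1$.

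Split the terminals into two lists $p=(p_1,\dots,p_k)$ and $q=(q_1,\dots,q_k)$, and let $U$ list the other vertices. Define $D(p,q)$ to be $(-1)^k$ times the minor of $B$ with rows $(p,U)$ and columns $(q,U)$.

\begin{lemma}\label{lem:minor}
We have
\[
D(p,q)=\sum_R \sgn(\pi_R)\,A(R)\det B_R ,
\]
where $R$ ranges over the routings directed from $p$ to $q$, and the path of $R$ from $p_i$ ends at $q_{\pi_R(i)}$.
\end{lemma}
\begin{proof}
A nonzero term of the minor chooses one arc or loop out of each vertex of $(p,U)$, and one into each vertex of $(q,U)$. It therefore consists of a routing $R$ from $p$ to $q$ and a cycle cover of the remaining vertices. For fixed $R$, these covers sum to $\det B_R$.

If $R$ has $\ell$ arcs, its entries multiply to $(-1)^\ell A(R)$. Row $p_i$ and column $q_i$ have the same position, so the permutation belonging to $R$ arises from $\pi_R$ by inserting the $\ell-k$ inner vertices of $R$ into its cycles. Its sign is thus $(-1)^{\ell-k}\sgn(\pi_R)$. The factors $(-1)^k$, $(-1)^\ell$ and $(-1)^{\ell-k}$ cancel.
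\end{proof}

Now take $A_{uv}=A_{vu}=x^{w(uv)}$ for each edge $uv$, and define for every pairing $N$
\[
W_N(x)=\sum_{R\text{ a routing of }N}x^{w(R)}\det B_R .
\]
Lengths are positive, so every $\det B_R$ has constant term $1$. This gives the following.

\begin{observation}\label{obs:low}
If $M$ has no routing then $W_M=0$. Otherwise the lowest term of $W_M$ is $Cx^L$, where $L$ is the optimal length and $C$ is the number of optimal solutions.
\end{observation}

\section{Disjoint Paths on One Face}\label{sec:one}
\subparagraph*{Notation.}
Label the terminals $1,\dots,2k$ along the boundary of the disc, and write pairs as $(i,j)$ with $i<j$. A pairing is \emph{noncrossing} if it has no pairs $(i,j),(i',j')$ with $i<i'<j<j'$. Disjoint curves in a disc cannot have alternating ends, so only noncrossing pairings have routings. We may thus assume that $M$ is noncrossing.

Give terminal $i$ a vector of indeterminates $v_i=(a_i,b_i)$, and define the \emph{brackets}
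\[
\ang{i,j}=\det(v_i,v_j)=a_ib_j-a_jb_i,\qquad \ang N=\prod_{(i,j)\in N}\ang{i,j}.
\]
For a set $S$ of $k$ terminals, let $p$ and $q$ list $S$ and the other terminals in increasing order. Put
\[
D_S=\sgn(p_1q_1p_2q_2\cdots p_kq_k)\,D(p,q),
\]
where the word is read as a permutation of $1,\dots,2k$.

\subsection{Marking the Pairings}
\begin{lemma}\label{lem:bracket}
We have
\[
F:=\sum_{|S|=k}D_S\prod_{i\in S}a_i\prod_{j\notin S}b_j\;=\sum_{N\text{ noncrossing}}W_N\,\ang N .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:minor}, $F$ is a sum over all routings $R$ and all $2^k$ ways to direct their paths. Since $A$ is symmetric, each way has the factor $x^{w(R)}\det B_R$. A path directed from $i$ to $j$ has the further factor $a_ib_j$. The sign is that of the word $p_1q_{\pi_R(1)}\cdots p_kq_{\pi_R(k)}$, which lists the start and the end of each path in turn.

This sign does not depend on the order in which the paths are listed, and it flips when a path is reversed. It is $+1$ when every path starts at its smaller label, because two noncrossing pairs then create zero or two inversions. Summing over the directions therefore gives the factor $a_ib_j-a_jb_i$ for each pair $(i,j)$ joined by $R$.
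\end{proof}

\subsection{Selecting the Input Pairing}
Write $M=\{(i_1,j_1),\dots,(i_k,j_k)\}$ with $i_1<\dots<i_k$. Start with two auxiliary labels $0$ and $2k+1$ in place, with $v_0=(1,0)$ and $v_{2k+1}=(0,1)$. Then place the labels $i_1,j_1,i_2,j_2,\dots,i_k,j_k$ in this order. When a label $j$ is placed, let $l<j<r$ be the nearest labels already in place, take a new variable $y_j$, and substitute
\begin{equation}\label{eq:sub}
v_j=v_l+y_j\,v_r .
\end{equation}

\begin{lemma}[Monomial Lemma]\label{lem:mono}
After the substitution, $\ang M$ is a monomial $\mu$ in $y_1,\dots,y_{2k}$ with coefficient $1$, and $[\mu]\ang N=0$ for every noncrossing pairing $N\ne M$.
\end{lemma}
\begin{proof}
We start from $\ang{0,2k+1}=1$. When $j$ is placed, its brackets with the earlier labels $h$ are
\[
\ang{h,j}=\ang{h,l}+y_j\ang{h,r}\quad(h\le l),\qquad
\ang{j,h}=\ang{l,h}+y_j\ang{r,h}\quad(h\ge r).
\]
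By induction, every $\ang{i,j}$ with $i<j$ has nonnegative coefficients. The cases $h=l$ and $h=r$ read $\ang{l,j}=y_j\ang{l,r}$ and $\ang{j,r}=\ang{l,r}$. So two labels that are neighbours at any stage have a monomial with coefficient $1$ as their bracket. Each $j_t$ is placed as a neighbour of $i_t$, since an earlier label between them would belong to a pair crossing $(i_t,j_t)$. This proves the first claim.

Now take any reals $0<z_1<\dots<z_{2k}$. As $y_j$ runs from $0$ to $\infty$, the vector \eqref{eq:sub} turns from the direction of $v_l$ to that of $v_r$. We can therefore choose positive values of the $y_j$, one after another, so that $v_j=a_j\cdot(1,z_j)$ with $a_j>0$. Then $\ang{i,j}=a_ia_j(z_j-z_i)$. At these values, nonnegativity of the coefficients gives
\begin{equation}\label{eq:ratio}
0\le[\mu]\ang N\le\frac{\ang N}{\ang M}
=\frac{\prod_{(i,j)\in N}(z_j-z_i)}{\prod_{(i,j)\in M}(z_j-z_i)} .
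\end{equation}

Choose $(g,h)\in N\setminus M$ with $h-g$ least, and let $J=\{g,g+1,\dots,h\}$. As $N$ is noncrossing, it pairs the labels strictly between $g$ and $h$ among themselves. By minimality these pairs also belong to $M$. Hence $N$ has exactly one more pair inside $J$ than $M$ has. Let the gap $z_{i+1}-z_i$ be $\varepsilon\in(0,1)$ when $i,i+1\in J$, and $1$ otherwise. A factor $z_j-z_i$ equals $(j-i)\varepsilon$ if $i,j\in J$, and lies between $1$ and $2k$ otherwise. So the right side of \eqref{eq:ratio} tends to $0$ with $\varepsilon$, and $[\mu]\ang N=0$.
\end{proof}

Taking the coefficient of $\mu$ in Lemma~\ref{lem:bracket} completes the one-face case.

\begin{theorem}\label{thm:one}
After the substitution \eqref{eq:sub},
\[
W_M=[\mu]F=\sum_{|S|=k}c_S\,D_S,\qquad\text{where}\quad c_S=[\mu]\prod_{i\in S}a_i\prod_{j\notin S}b_j .
\]
The $c_S$ are nonnegative integers that depend on $M$ but not on the graph.
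\end{theorem}

\begin{remark}
The parallel pairing $M=\{(i,2k+1-i):i\le k\}$ is the only noncrossing pairing that joins $\{1,\dots,k\}$ to the other labels. So $W_M=D_{\{1,\dots,k\}}$, and for terminals given in this order no bound on $k$ is needed.
\end{remark}

\subsection{An Example}
Take $M=\{(1,8),(2,5),(3,4),(6,7)\}$, the example treated in \cite{DIKM}. Its four brackets are $y_8$, $y_5y_8$, $y_4y_5y_8$ and $y_7y_8$, so $\mu=y_4y_5^2y_7y_8^4$. The variables absent from $\mu$ may be set to $0$, which leaves
\begin{gather*}
v_1=v_2=v_3=v_0,\qquad v_8=v_0+y_8v_9,\qquad v_5=v_6=v_0+y_5v_8,\\
v_4=v_0+y_4v_5,\qquad v_7=v_5+y_7v_8 .
\end{gather*}
The polynomial $F$ is linear in each of its eight arguments. Extracting $y_4y_7$ puts $v_5$ in position $4$ and $v_8$ in position $7$. Extracting $y_5^2$ puts $v_8$ in two of the positions $4,5,6$ and $v_0$ in the third. Extracting $y_8^4$ turns all four copies of $v_8$ into $v_9=(0,1)$. Hence
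\[
W_M=D_{\{1,2,3,4\}}+D_{\{1,2,3,5\}}+D_{\{1,2,3,6\}} .
\]

\section{Disjoint Paths on Two Faces}\label{sec:two}
\subparagraph*{Notation.}
In the dual of $G^+$, take a shortest path from the set of faces at one apex to the set of faces at the other. Being shortest, it crosses no apex edge. It gives a simple curve across the annulus, the \emph{axis}, which avoids the vertices and crosses each edge at most once. Cutting along the axis gives a rectangle. Glue copies of it, indexed by $\mathbb Z$ from left to right, into an infinite strip. Let $\chi(u,v)\in\{-1,0,1\}$ be the change of index along the arc $(u,v)$, and extend $\chi$ additively to sets of arcs.

Let $p_1,\dots,p_k$ be the sources and $q_1,\dots,q_k$ the sinks, each listed from left to right along their side of the rectangle.

\begin{lemma}[Shift Lemma]\label{lem:shift}
Let $R$ be a routing directed from $p$ to $q$. Then $\pi_R(i)\equiv i+\chi(R)\pmod k$ for all $i$. Moreover, $\chi(Z)=0$ for every directed cycle $Z$ that is vertex-disjoint from $R$.
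\end{lemma}
\begin{proof}
In copy $c$, give $p_i$ and $q_i$ the number $i+kc$. The path $P_i$ of $R$ that starts at $p_i$ lifts to curves from source $i+kc$ to sink $\pi_R(i)+k(c+\chi(P_i))$, one for each $c\in\mathbb Z$. All these curves cross the strip and are disjoint. They therefore define an increasing bijection of $\mathbb Z$, which must be a shift by some integer $d$. So $\pi_R(i)+k\chi(P_i)=i+d$ for all $i$, and summing over $i$ gives $\chi(R)=d$.

If $\chi(Z)\ne0$, then $Z$, repeated forever in both directions, lifts to a curve from one end of the strip to the other. This curve meets a lift of $P_1$, so $Z$ meets $R$.
\end{proof}

Thus $M$ has no routing unless, for some $d$, it pairs each $p_i$ with $q_{i+d}$, with indices modulo $k$. Assume that it does.

\begin{theorem}\label{thm:two}
Form $D(p,q)$ with the arc weights $A_{uv}=x^{w(uv)}y^{\chi(u,v)}$. Then
\[
W_M=(-1)^{d(k-1)}\sum_{e\equiv d\ (\mathrm{mod}\ k)}[y^e]\,D(p,q).
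\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:minor}. By the second claim of Lemma~\ref{lem:shift}, the factors $y^{\chi(u,v)}$ do not change $\det B_R$. So the term of $R$ has exponent $\chi(R)$ in $y$. By the first claim, this exponent is congruent to $d$ exactly when $R$ is a routing of $M$. In that case $\pi_R$ is the $d$-th power of a $k$-cycle and has sign $(-1)^{d(k-1)}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Count and Length in \NCt}
By Observation~\ref{obs:low} it suffices to compute $W_M$. For two faces, the axis is found by a shortest path computation, which is in \NCt. Theorem~\ref{thm:two} then requires one determinant. Fact~\ref{fact:det} applies after multiplying all entries by $y$ to clear negative powers.

For one face, compute the at most $4^k$ minors $D_S$ in parallel by Fact~\ref{fact:det}, and apply Theorem~\ref{thm:one}. For fixed $k$ the $c_S$ come from a finite table, and we are done.

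For $k=O(\log n)$, we find the $c_S$ by extracting $\mu$ one variable at a time. Go through the labels $j$ in the reverse of their order of placement. Substitute \eqref{eq:sub}, treating $v_l$ and $v_r$ as indeterminates, and keep the coefficient of $y_j^e$, where $e$ is the exponent of $y_j$ in $\mu$. This is valid because no vector placed before $v_j$ involves $y_j$. The step is the linear map
\begin{equation}\label{eq:step}
a_j^{\alpha}b_j^{\beta}\longmapsto\sum_{s+t=e}\binom{\alpha}{s}\binom{\beta}{t}\,a_l^{\alpha-s}b_l^{\beta-t}\,a_r^{s}b_r^{t}.
\end{equation}
At every stage the polynomial is homogeneous in each remaining vector $v_i$, of some degree $d_i$, with $\sum d_i=2k$. It therefore has at most $\prod(d_i+1)\le 4^k$ coefficients. The exponents and degrees are found from $M$ in $O(k)$ rounds of additions of $O(\log k)$-bit numbers. So the $c_S$ are obtained by multiplying $2k$ explicit integer matrices with at most $4^k=n^{O(1)}$ rows and columns, and then setting $v_0=(1,0)$ and $v_{2k+1}=(0,1)$. This is in \NCt\ by Fact~\ref{fact:det}, and Points 1 and 2 follow.

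\begin{remark}\label{rem:time}
With unit lengths, each $D_S$ has degree at most $n$ and can be interpolated from $n+1$ numerical determinants. Applying the maps \eqref{eq:step} directly to $F$ takes $O(k^24^kn)$ further operations. So for every $k$, one-face counting takes $O(4^kn^{\omega+1})$ arithmetic operations, where $O(n^\omega)$ is the cost of a determinant.
\end{remark}

\subsection{Search in \Pt}
Point 2 tells us whether a solution exists and gives the optimal length $L$. Go through the edges, and delete an edge whenever a solution of length $L$ remains without it. At the end there is still such a solution $R$. An edge outside $R$ would have been deleted in its turn, so the remaining edges are exactly those of $R$.

\subsection{Search in \RNC}
Replace each length $w(e)$ by $2mn\,w(e)+\rho_e$, with the $\rho_e$ independent and uniform in $\{1,\dots,2m\}$. The new lengths are polynomially bounded. A solution has fewer than $n$ edges, so its $\rho_e$ sum to less than $2mn$. Hence a solution that is optimal for the new lengths is optimal for $w$. A solution is determined by its edge set, so by Fact~\ref{fact:iso} the new optimum is unique with probability at least $1/2$. In that case it consists of exactly those edges whose deletion raises the new optimal length or leaves no solution. Test all edges in parallel by Point 2. This proves Point 3, and with it Theorem~\ref{thm:main}.\qed

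\section{Conclusion and Open Ends}\label{sec:end}
On one face, as on two, the required pairing can be selected by the exponents of auxiliary variables. The proof does not settle two questions raised in \cite{DIKM}: whether the one-face problem can be solved in time polynomial in both $k$ and $n$, and whether the parallel search can be made deterministic. Dupont and Thomas \cite{DT} also treat curves in an annulus. Is there a substitution as simple as \eqref{eq:sub} that counts the optimal solutions when the terminals are distributed arbitrarily over two faces?

\end{document}
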